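\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\p}{\partial}
\newcommand{\uv}{\underline{v}}
\newcommand{\uq}{\underline{q}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Bifurcation diagram beyond the first kind]{The global bifurcation diagram of $-\Delta u=\mu|x|^{2\alpha}e^u$ beyond domains of first kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

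\begin{abstract}
We determine all solutions of the Dirichlet problem for $-\Delta u=\mu|x|^{2\alpha}e^u$, $-1<\alpha\le0$, on every smooth planar domain which is symmetric and convex in two orthogonal directions, whether of first or second kind. They form one curve with exactly one turning point. The range of $\alpha$ is optimal: on the disk we list all solutions for all $\mu$ and all $\alpha>-1$. Without symmetry, we extend the theorem of Bartolucci, Jevnikar and Wu on domains of first kind to weights with one negative source. We also show that their parametrization by the energy fails on long convex domains, and we answer in the negative a uniqueness question of Bartolucci, Jevnikar and Lin.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is smooth, bounded and simply connected. For $\mu\in\R$ we study the weak solutions $v\in H^1_0(\Omega)$ of
\begin{equation}\tag{$L_\mu$}\label{L}
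\begin{cases}-\Delta v=\mu h(x)e^v&\text{in }\Omega,\\ v=0&\text{on }\p\Omega,\end{cases}
\qquad h(x)=e^{H(x)}\prod_{j=1}^n|x-p_j|^{2\alpha_j}.
\end{equation}
Here $n\ge0$, the points $p_j\in\Omega$ are distinct, $\alpha_j>-1$, and $H\in C^\infty(\ov\Omega)$ is harmonic. This includes $h=|x|^{2\alpha}$ and $h=\exp(-4\pi\sum\alpha_jG_{p_j})$, where $G_p$ is the Dirichlet Green function with pole $p$. Let $\cS\subset\R\times C(\ov\Omega)$ be the set of all solutions $(\mu,v)$, and let $\Gamma$ be its connected component through $(0,0)$.

The \emph{mass} of a solution is $\lambda=\mu\int_\Omega he^v$. Writing $v=\lambda\psi$ leads to the mean field equation
\begin{equation}\tag{$MP_\lambda$}\label{MP}
-\Delta\psi=\frac{he^{\lambda\psi}}{\int_\Omega he^{\lambda\psi}}\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\p\Omega,
\end{equation}
and the \emph{energy} of the solution is $E=\frac12\int_\Omega|\nabla\psi|^2$. Set
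\[
\lambda_c=8\pi\big(1+\min\{0,\alpha_1,\dots,\alpha_n\}\big),\qquad a=\sum_{\alpha_j<0}|\alpha_j|.
\]
Problem \eqref{MP} is solvable for $\lambda<\lambda_c$ \cite{Tr}. The following terminology goes back to \cite{CLMP}; see \cite{BJW,BYZ} for singular weights.

\begin{dfn}
The pair $(\Omega,h)$ is of first kind if $(MP_{\lambda_c})$ has no solution, and of second kind if it has one.
\end{dfn}

Bartolucci, Jevnikar and Wu \cite{BJW} proved that, if all $\alpha_j>0$ and the pair is of first kind, then $\Gamma$ is a curve, parametrized by $E$, with exactly one turning point. The case $h\equiv1$ is due to Suzuki \cite{Su} and to Bartolucci and Jevnikar \cite{BJ}. These results rest on spectral estimates which require $\lambda\le8\pi$. They do not describe the whole of $\Gamma$ for pairs of second kind, such as elongated convex domains with $h\equiv1$ \cite{BD}, or symmetric domains with a positive source at the center \cite{BL}. Nor do they exclude solutions outside $\Gamma$. Negative orders are left open in \cite{BJW}.

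\medskip

Our main result needs no assumption on the kind and no bound on the mass.

\begin{dfn}\label{sym}
The pair $(\Omega,h)$ is symmetric if the following two conditions hold.
\begin{enumerate}
\item $\Omega$ is invariant under the reflections in both axes, and every line parallel to an axis meets it in an interval, possibly empty.
\item $h=|x|^{2\alpha}e^H$ with $-1<\alpha\le0$, the function $h$ is even in $x_1$ and in $x_2$, and $x_i\p_ih\le0$ for $i=1,2$.
\end{enumerate}
\end{dfn}

For $\Omega$ as in (1) and $-1<\alpha\le0$, both $|x|^{2\alpha}$ and $e^{-4\pi\alpha G_0}$ satisfy (2). For the latter this follows by comparing $G_0$ with its reflections.

\begin{thm}\label{thmA}
Let $(\Omega,h)$ be symmetric. For every $s\in\R$ there is exactly one $(\mu(s),v_s)\in\cS$ with $v_s(0)=s$. It depends analytically on $s$, so that $\cS=\Gamma$, and $\|v_s\|_\infty=|s|$. Moreover (see Figure~\ref{fig}):
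\begin{enumerate}
\item \emph{(Asymptotics):} $\mu(s)\to-\infty$ as $s\to-\infty$, and $\mu(s)\to0^+$ as $s\to+\infty$.
\item \emph{(Monotonicity):} there is $s_*>0$ such that $\mu'>0$ for $s<s_*$ and $\mu'<0$ for $s>s_*$.
\item \emph{(Spectrum):} $v_s$ is nondegenerate for $s\ne s_*$. Its Morse index is $0$ for $s<s_*$ and $1$ for $s>s_*$.
\end{enumerate}
In particular, with $\mu_*=\mu(s_*)$, problem \eqref{L} has exactly two solutions for $0<\mu<\mu_*$, exactly one for $\mu\le0$ and for $\mu=\mu_*$, and none for $\mu>\mu_*$.
\end{thm}

For $h\equiv1$, the parametrization by $v(0)$ is due to Holzmann and Kielh\"ofer \cite{HK}. As far as we know, the number of turning points was not known for pairs of second kind, even for $h\equiv1$ on a long ellipse.

A conformal change of variables gives a result for positive orders too.

\begin{cor}\label{corD}
Let $\Omega$ be convex and invariant under the dihedral group $D_N$ centered at $0$, with $N\ge2$. Let $h=|x|^{2\alpha}$ with $-1<\alpha\le\frac N2-1$. Then the $D_N$-invariant solutions form one analytic curve, parametrized by $s=v(0)\in\R$, which satisfies (1) and (2) of Theorem~\ref{thmA}.
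\end{cor}

For $\alpha>0$ there may be non-invariant solutions. On the disk we can find all of them. We identify $x$ with $z=x_1+ix_2$.

\begin{thm}\label{thmB}
Let $\Omega=B_1$, $h=|x|^{2\alpha}$, $\alpha>-1$ and $\beta=1+\alpha$. There is no solution for $\mu>2\beta^2$. For $0<\mu\le2\beta^2$ put $c=\sqrt{\beta^2-\mu/2}$. Then the solutions of \eqref{L} are exactly the radial ones,
\begin{equation}\label{rad}
e^{-v/2}=\frac{(\beta\pm c)+(\beta\mp c)|z|^{2\beta}}{2\beta},\qquad\lambda=4\pi(\beta\mp c),
\end{equation}
and, for each integer $k$ with $1\le k<c$, the non-radial ones,
\begin{equation}\label{nonrad}
e^{-v/2}=\frac{(\beta+c)|\kappa-\omega z^k|^2+(\beta-c)|z|^{2\beta}|1-\kappa\omega z^k|^2}{2\beta\kappa\,|1-\omega z^k|^2},\qquad\lambda=4\pi(\beta-c)+8\pi k.
\end{equation}
Here $\kappa=\frac{\beta-k}{\beta+k}$, and $\omega$ is any complex number with $|\omega|^2=\frac{c-k}{c+k}$.
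\end{thm}

Thus, for each integer $1\le k<\beta$, a non-radial branch leaves the radial one at $\mu=2(\beta^2-k^2)$. So Theorem~\ref{thmA} fails for every $\alpha>0$. Chen, Li, Li and Wei \cite{CLLW} recently showed by blow-up analysis that, for $\alpha>0$ and $\mu$ small, there are exactly $\lceil\alpha\rceil+2$ solutions up to rotation. We claim no novelty for the formulas themselves; the point is that the list is complete for every $\mu$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.95]
\draw[gray,->] (-2.3,0)--(2.7,0) node[right]{$\mu$};
\draw[gray,->] (0,-.5)--(0,3.4) node[left]{$s$};
\draw[thick] plot[domain=-0.2:3.1,samples=70] ({8*(exp(-\x)-exp(-2*\x))},{\x});
\draw[dashed] (0,.69) node[left]{$s_*$}--(2,.69)--(2,0) node[below]{$\mu_*$};
\begin{scope}[xshift=5.5cm]
\draw[gray,->] (-.4,0)--(3.7,0) node[right]{$\mu$};
\draw[gray,->] (0,-.5)--(0,3.4) node[left]{$\lambda$};
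\draw[thick] plot[domain=0:5,samples=60] ({.5*\x*(5-\x)},{.6*\x});
\draw plot[domain=0:1.5] ({.5*\x*(5-\x)},{.6*(\x+2)});
\draw plot[domain=0:.5] ({.5*\x*(5-\x)},{.6*(\x+4)});
\node[left] at (0,1.2){$8\pi$};
\node[left] at (0,2.4){$16\pi$};
\end{scope}
\end{tikzpicture}
\caption{A symmetric pair (left), and the disk with $\alpha=3/2$ (right).}
\label{fig}
\end{figure}

We next drop the symmetry and return to the energy. The following statement contains both theorems of \cite{BJW}.

\begin{thm}\label{thmC}
Let $(\Omega,h)$ be of first kind, with at most one negative $\alpha_j$. Then $\Gamma$ is an analytic curve parametrized by $\lambda\in(-\infty,\lambda_c)$, and $\lambda\mapsto E$ is an increasing bijection onto $(0,+\infty)$. Moreover $\mu\to-\infty$ as $E\to0^+$, and $\mu\to0^+$ as $E\to+\infty$. There is $E_*$ such that $\mu$ is strictly increasing for $E<E_*$ and strictly decreasing for $E>E_*$.
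\end{thm}

Given the spectral estimates of \cite{BJL}, this follows the scheme of \cite{BJ,BJW}. Our last result shows what goes wrong when its hypotheses are dropped.

\begin{thm}\label{thmD}
\emph{(1)} Let $h\equiv1$, and let $\Omega_\ell$ be as in Definition~\ref{sym}, with
\[
(-\ell,\ell)\times(-1,1)\subset\Omega_\ell\subset(-\ell-1,\ell+1)\times(-1,1).
\]
If $\ell$ is large, then $E$ is not injective on $\Gamma$.

\emph{(2)} Fix $\Omega$ and orders $\alpha_j>-1$, at least two of them negative, with $a<1$. For every $\lambda\in(8\pi(1-a),\lambda_c)$ there are distinct points $p_j$ such that \eqref{MP}, with $h=\exp(-4\pi\sum\alpha_jG_{p_j})$, has at least two solutions.
\end{thm}

By (1), the theorem of \cite{BJW} cannot hold verbatim on convex domains of second kind, and the change of parameter in Theorem~\ref{thmA} is necessary. The energy on such domains is studied in \cite{Ba}, and phase transitions on non-convex domains are found in \cite{BCN}. Part (2) answers the open problem in \cite{BJL}: the uniqueness threshold $8\pi(1-a)$ obtained there is optimal.

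\begin{rmk}
We do not know whether Theorem~\ref{thmA} has an analogue for $h\equiv1$ on every convex domain. The corresponding uniqueness problem for the Lane--Emden equation has just been solved in \cite{BCDT,CLPZZ}. Those proofs use the convexity of a power of the ground state, for which we have found no substitute. We also do not decide whether Theorem~\ref{thmC} holds for pairs of first kind with several negative orders.
\end{rmk}

The proofs of Theorems~\ref{thmA} and~\ref{thmB} start from the Pohozaev identities for all holomorphic vector fields. Together they form a \emph{quadratic} equation for the normal derivative of $v$. For a symmetric pair this equation preserves order, and a Perron--Frobenius argument shows that only a minimal solution can be degenerate. On the disk it is the stationary Benjamin--Ono equation, which was solved by Amick and Toland \cite{AT}.

Section~\ref{s2} fixes the notation and derives the boundary identities. Section~\ref{s3} treats the linearized operator. Section~\ref{s4} proves Theorems~\ref{thmA} and~\ref{thmB} and Corollary~\ref{corD}. Section~\ref{s5} proves Theorems~\ref{thmC} and~\ref{thmD}.

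\section{Preliminaries and notations}\label{s2}

Fix $r>1$ with $h\in L^r(\Omega)$. Let $X$ be the space of continuous functions on $\ov\Omega$ which vanish on $\p\Omega$. The operator $\cG=(-\Delta)^{-1}\colon L^r\to X$ is compact. By the Moser--Trudinger inequality and elliptic regularity, solutions belong to $W^{2,r}$, are H\"older continuous, and are smooth in $\ov\Omega\setminus\{p_j\}$. Thus $\cS$ is the zero set of the analytic map $v-\mu\cG[he^v]$ on $\R\times X$.

We write $\oint$ for integrals over $\p\Omega$ and $\nu$ for the outer normal. Given a solution, put
\[
V=\mu he^v,\qquad q=-\p_\nu v,\qquad L=-\Delta-V,\qquad Q(\varphi)=\int_\Omega|\nabla\varphi|^2-V\varphi^2 .
\]
Then $\lambda=\oint q$, and $q>0$ if $\mu>0$. Let $\tau_1<\tau_2\le\dots$ be the Dirichlet eigenvalues of $L$. The solution is \emph{degenerate} if one of them vanishes. If $\mu\le0$, then $\tau_1>0$.

Let $\mu>0$, and suppose that \eqref{L} has a bounded supersolution. The iteration $v^{(0)}=0$, $v^{(j+1)}=\mu\cG[he^{v^{(j)}}]$ then increases to the \emph{minimal solution} $\uv_\mu$, which lies below every bounded supersolution. The following facts are classical, see \cite{CR}.

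\begin{lemma}\label{min}
Let $(\mu,v)\in\cS$ with $\mu>0$.
\begin{enumerate}
\item If $\tau_1=0$, there is no other $(\tilde\mu,\tilde v)\in\cS$ with $\tilde\mu\ge\mu$.
\item If $v=\uv_\mu$ and $(L_{\tilde\mu})$ is solvable for some $\tilde\mu>\mu$, then $\tau_1>0$.
\item If $v\neq\uv_\mu$, then $\tau_1<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(\tilde\mu,\tilde v)\in\cS$ and $d=\tilde v-v$ we have $Ld=(\tilde\mu-\mu)he^{\tilde v}+V(e^d-1-d)$. Test this with the positive first eigenfunction. This gives (1) at once. In (2) use $d\ge0$, and in (3) take $\tilde v=\uv_\mu$, so that $d\le0$.
\end{proof}

Suppose now that $0\in\Omega$ and $h=|x|^{2\alpha}e^H$ with $\alpha>-1$. We identify a vector field $\xi$ with the function $\xi_1+i\xi_2$. If $\xi\in C^\infty(\ov\Omega)$ is holomorphic and $\xi(0)=0$, then
\[
m_\xi:=\dv\xi+\xi\cdot\nabla\log h=2\Re\Big(\xi'+\alpha\frac\xi z+\xi\,\p_zH\Big)
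\]
is smooth and harmonic in the whole of $\Omega$.

\begin{lemma}\label{poh}
For such $\xi$ and every $(\mu,v)\in\cS$,
\begin{equation}\label{P1}
\oint\Big(\frac{q^2}2+\mu h\Big)\,\xi\cdot\nu=\oint q\,m_\xi .
\end{equation}
If moreover $\phi\in H^1_0(\Omega)$ solves $L\phi=0$ and $\chi=-\p_\nu\phi$, then
\begin{equation}\label{P2}
\oint\chi\,q\;\xi\cdot\nu=\oint\chi\,m_\xi .
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Riemann equations say that $D\xi+D\xi^T=(\dv\xi)I$. Hence, away from $0$,
\begin{align*}
\dv\big[(\xi\cdot\nabla v)\nabla v-\tfrac12|\nabla v|^2\xi+V\xi\big]&=Vm_\xi=-m_\xi\Delta v,\\
\dv\big[(\xi\cdot\nabla v)\nabla\phi+(\xi\cdot\nabla\phi)\nabla v-(\nabla v\cdot\nabla\phi)\xi+V\phi\,\xi\big]&=V\phi\,m_\xi=-m_\xi\Delta\phi .
\end{align*}
Integrate over $\Omega\setminus B_\rho$. The terms on $\p B_\rho$ are bounded by $\rho\int_{\p B_\rho}f$ for some $f\in L^1(\Omega)$, so they tend to zero along a sequence $\rho\to0$. Since $m_\xi$ is harmonic, Green's formula turns the integrals of the right-hand sides into $\oint qm_\xi$ and $\oint\chi m_\xi$.
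\end{proof}

\section{The linearized operator}\label{s3}

In this section $(\Omega,h)$ is symmetric. With each point $x$, the set $\ov\Omega$ contains the rectangle with vertices $(\pm x_1,\pm x_2)$. On $\p\Omega$ we have $x_i\nu_i\ge0$, and $\nu_i=0$ where $x_i=0$. It follows that $x\cdot\nu>0$. From now on, \emph{even} means even in each variable.

\subsection{Symmetry and nodal domains}
The next two lemmas adapt arguments from \cite{Da,DGP,HK} to the singular weight.

\begin{lemma}\label{half}
Every solution $v$ is even, and $|v|$ is nonincreasing in $|x_1|$ and in $|x_2|$. If $\mu>0$ and $i\in\{1,2\}$, then
\begin{equation}\label{stab}
Q(\varphi)>0\qquad\text{for every nonzero }\varphi\in H^1_0(\Omega\setminus\{x_i=0\}).
\end{equation}
Consequently, if $\phi\in H_0^1(\Omega)$ and $L\phi$ is even, then $\phi$ is even.
\end{lemma}

\begin{proof}
Let $\mu\ne0$. Then $u=|v|$ is positive and solves $-\Delta u=hf(u)$ with $f(u)=|\mu|e^{\pm u}>0$. For $t>0$ and $x\in\Omega\cap\{x_1>t\}$, put $x^t=(2t-x_1,x_2)$ and $w_t(x)=u(x^t)-u(x)$. Since $h(x^t)\ge h(x)$, we have in the weak sense
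\[
-\Delta w_t\ge h(x)\big[f(u(x^t))-f(u(x))\big]=c_t(x)w_t.
\]
The coefficient $c_t$ is bounded, locally uniformly in $t>0$. So the method of moving planes \cite{BN} applies and gives $w_t>0$ for all $t>0$. Using the four directions proves the first assertion.

Let $\mu>0$ and $\Omega^+=\Omega\cap\{x_1>0\}$. In $\Omega^+$ the function $y=-\p_1v\ge0$ satisfies $Ly=-\mu e^v\p_1h\ge0$, so $y>0$ there. Picone's identity gives
\[
Q(\varphi)\ge\int_{\Omega^+}y^2|\nabla(\varphi/y)|^2
\]
for $\varphi\in C^\infty_c(\Omega^+)$, and Fatou's lemma extends this to $H^1_0(\Omega^+)$. Hence $Q(\varphi)\le0$ forces $\varphi$ to be a multiple of $y$. Since $y=q\nu_1>0$ on an arc of $\p\Omega$, it forces $\varphi=0$. The other half-domains are treated alike.

The last assertion follows by applying \eqref{stab} to the odd parts of $\phi$.
\end{proof}

\begin{lemma}\label{nodal}
Let $\mu>0$, and let $\phi\in H^1(\Omega)\cap C(\ov\Omega)$ be a nonzero even solution of $L\phi=0$. Assume that either $\phi=0$ on $\p\Omega$, or $\phi>0$ on $\p\Omega$. Then $\phi(0)\ne0$. In the first case, $\p_\nu\phi$ vanishes nowhere on $\p\Omega$.
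\end{lemma}

\begin{proof}
Let $D$ be a nodal domain with $\phi=0$ on $\p D$. Then $\phi1_D\in H_0^1(D)$ and $Q(\phi1_D)=0$. By \eqref{stab}, $D$ meets both axes. By the Sobolev inequality, $\|V\|_{L^r(D)}$ has a positive lower bound independent of $D$. There is at most one further nodal domain; it contains a collar of $\p\Omega$, so it too meets both axes. Hence there are finitely many nodal domains, and each is invariant under both reflections.

In each nodal domain take a path from one axis to the other, fold it by $x\mapsto(|x_1|,|x_2|)$, and add its reflections. This gives a closed curve in that domain, which either passes through $0$ or winds once around $0$. Let $C_1$ and $C_2$ be the curves of two distinct nodal domains $D_1$ and $D_2$.

The domains $D_1$ and $D_2$ cannot both accumulate at $0$. Otherwise $\phi(0)=0$, and each curve lies in the component of the complement of the other which contains $0$. That component is bounded, which is absurd at a point of $C_1\cup C_2$ of largest modulus.

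Nor can they both accumulate on $\p\Omega$. Otherwise each curve lies in the unbounded component of the complement of the other. Take a point of $C_1\cup C_2$ of smallest modulus, say in $C_2$. The segment from it to $0$ misses $C_1$. So $0$ lies in the unbounded component of $\R^2\setminus C_1$, which is again absurd.

Thus $\phi$ does not change sign near $0$, nor near $\p\Omega$. By unique continuation it vanishes on no open set. Since $V\ge0$, the strong maximum principle and Hopf's lemma conclude the proof.
\end{proof}

\subsection{A comparison argument on the boundary}
Let $g\in C(\p\Omega)$ be even, and let $\tilde g$ be its harmonic extension. Define on $\ov\Omega$
\begin{equation}\label{xig}
\xi^g(x)=\Big(\int_0^{x_1}\tilde g(t,x_2)\,dt,\ \int_0^{x_2}\tilde g(x_1,t)\,dt\Big).
\end{equation}
If $g$ is smooth, then $\xi^g$ is the holomorphic function $\xi$ with $\Re\xi'=\tilde g$, $\xi(0)=0$ and $\Im\xi'(0)=0$. Indeed, this function satisfies $\xi(\bar z)=\ov{\xi(z)}$ and $\xi(-z)=-\xi(z)$, so $\xi_i=0$ on $\{x_i=0\}$, and $\p_1\xi_1=\p_2\xi_2=\tilde g$. Therefore \eqref{P1} and \eqref{P2} hold for $\xi=\xi^g$, with
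\[
m_\xi=2(g-Tg)\ \text{ on }\p\Omega,\qquad Tg:=-\tfrac12\,\xi^g\cdot\nabla\log h .
\]
By uniform approximation they hold in this form for every continuous even $g$.

If $g\ge0$, then $x_i\xi^g_i\ge0$ by \eqref{xig}. Hence
\begin{equation}\label{pos}
g\ge0\quad\Longrightarrow\quad Tg\ge0,\qquad\xi^g\cdot\nu\ge0,\qquad\oint\xi^g\cdot\nu\ge c_0\oint g,
\end{equation}
with $c_0=c_0(\Omega)>0$. The last inequality follows from Hopf's lemma, because $\oint\xi^g\cdot\nu=2\int_\Omega\tilde g=-2\oint g\,\p_\nu\cG[1]$.

The next proposition is the main step. It replaces the bound $\lambda\le8\pi$.

\begin{prop}\label{key}
If $(\mu,v)\in\cS$ is degenerate, then $\mu>0$ and $v=\uv_\mu$.
\end{prop}

\begin{proof}
We know that $\mu>0$. Suppose that $v\ne\uv_\mu$, and put $\uq=-\p_\nu\uv_\mu$. Since $v-\uv_\mu\ge0$ is superharmonic, $b=q-\uq$ is positive on $\p\Omega$. Let $\phi\neq0$ lie in the Dirichlet kernel of $L$. By Lemmas~\ref{half} and~\ref{nodal} we may assume that $\chi=-\p_\nu\phi>0$. Both $b$ and $\chi$ are even.

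Let $g\ge0$ be even, and put $\bar q=(q+\uq)/2$. Identity \eqref{P2}, and the difference of the identities \eqref{P1} for $v$ and $\uv_\mu$, read
\[
2\oint\chi g=\oint\chi\,\big(q\,\xi^g\cdot\nu+2Tg\big),\qquad
2\oint bg=\oint b\,\big(\bar q\,\xi^g\cdot\nu+2Tg\big).
\]
Let $\sigma=\chi-tb$ with $t=\min(\chi/b)$. Then $\sigma\ge0$, and $\sigma$ vanishes somewhere. Since $q-\bar q=b/2$, we get from \eqref{pos}
\[
2\oint\sigma g=\oint\sigma\,\big(\bar q\,\xi^g\cdot\nu+2Tg\big)+\frac12\oint\chi b\;\xi^g\cdot\nu\ \ge\ \frac{c_0}2\min(\chi b)\oint g .
\]
The function $\sigma$ is even and continuous, and $g\ge0$ is an arbitrary even function. So $\sigma>0$ everywhere, a contradiction.
\end{proof}

We also need a field which plays the role of the dilations for the weight $h$.

\begin{lemma}\label{zeta}
There is a holomorphic $\zeta\in C^\infty(\ov\Omega)$ with $\zeta(0)=0$, $m_\zeta\equiv2$, and $\zeta\cdot\nu>0$ on $\p\Omega$.
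\end{lemma}

\begin{proof}
Let $\mathcal H$ be holomorphic, with $\Re\mathcal H=H$ and $\mathcal H(0)\in\R$. Put
\[
\zeta(z)=z\int_0^1t^\alpha e^{(\mathcal H(tz)-\mathcal H(z))/2}\,dt .
\]
Then $\zeta'+\zeta(\alpha/z+\mathcal H'/2)=1$, so $m_\zeta\equiv2$. By symmetry $\zeta=\xi^{g_0}$ with $g_0=\Re\zeta'|_{\p\Omega}$, and thus $g_0=1+Tg_0$. Since $T$ preserves order, $g=\max\{-g_0,0\}$ satisfies $g\le Tg$.

Apply \eqref{P1} to any solution with $\mu>0$; one exists for small $\mu$. We get
\[
\oint\Big(\frac{q^2}2+\mu h\Big)\,\xi^g\cdot\nu=2\oint q\,(g-Tg)\le0 .
\]
By \eqref{pos}, $g=0$. Hence $g_0\ge0$, then $g_0\ge1$, and finally $\zeta\cdot\nu\ge x\cdot\nu>0$.
\end{proof}

\section{The bifurcation diagram}\label{s4}

\subsection{Symmetric pairs}
We prove Theorem~\ref{thmA} in four steps.

\medskip

\textbf{Step 1.} \emph{The value $s=v(0)$ is a local analytic coordinate on $\cS$.}

The derivative of $(\mu,v)\mapsto(v-\mu\cG[he^v],v(0))$ is Fredholm of index zero. By the inverse function theorem, it suffices to show that
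\[
Ly=\dot\mu\,he^v,\qquad y\in X\cap H_0^1,\qquad y(0)=0
\]
implies $(\dot\mu,y)=(0,0)$.

Let $\mu\le0$. If $\dot\mu=0$, then $y=0$ because $\tau_1>0$. Otherwise normalize $\dot\mu=1$. Then $L(1+\mu y)=0$, so $1+\mu y\ge0$ by the maximum principle. Now $-\Delta y=he^v(1+\mu y)$ gives $y(0)>0$, which is excluded.

Let $\mu>0$. Then $y$ is even by Lemma~\ref{half}. Since $v$ is H\"older continuous, interior estimates for $v-v(0)$ on $B_{|x|/2}(x)$ give $|x||\nabla v|+|x|^2|D^2v|\le C|x|^\gamma$ near $0$, for some $\gamma>0$. Hence $\zeta\cdot\nabla v$ belongs to $H^1\cap C(\ov\Omega)$, is even, and vanishes at $0$. It satisfies $L(\zeta\cdot\nabla v)=Vm_\zeta=2V$ away from $0$. This also holds weakly in $\Omega$, because a point has zero capacity. Thus
\[
\phi=y-\frac{\dot\mu}{2\mu}\,\zeta\cdot\nabla v
\]
is even, $L\phi=0$ and $\phi(0)=0$. Its boundary values $\frac{\dot\mu}{2\mu}q\,\zeta\cdot\nu$ vanish identically or have one strict sign. Lemma~\ref{nodal} gives $\phi\equiv0$. Hence $\dot\mu=0$ and $y=0$.

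\medskip

\textbf{Step 2.} \emph{The coordinate $s$ is global.}

By Lemma~\ref{half}, $\|v\|_\infty=|s|$. Hence $|s|\ge|\mu|e^{-|s|}\cG[h](0)$. As $\cG$ is compact, the map $s\colon\cS\to\R$ is proper. By Step 1 it is a covering. The fiber over $0$ is $\{(0,0)\}$, so the map is a bijection. Note that $\mu(s)$ has the sign of $s$.

\medskip

\textbf{Step 3.} \emph{Asymptotics.}

For $\mu<0$ we have $|v|\le|\mu|\cG[h]$, so $\mu(s)\to-\infty$ as $s\to-\infty$. For $\mu>0$, identity \eqref{P1} with $\xi=\zeta$ reads $\oint(\frac12q^2+\mu h)\,\zeta\cdot\nu=2\lambda$. Since $\lambda^2\le|\p\Omega|\oint q^2$, both $\lambda$ and $\mu$ are bounded.

Suppose that $s_n\to+\infty$ while $\mu_n\ge\mu_0>0$. We argue as in \cite{BM}. Along a subsequence, $V_n$ converges weakly to a measure. Let $M$ be its mass at $0$. Then $\liminf v_n\ge MG_0$ away from $0$. By Fatou's lemma, $\int he^{MG_0}\le\liminf\lambda_n/\mu_n<\infty$, which forces $M<4\pi(1+\alpha)$.

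Choose $\rho>0$ and $M'<4\pi(1+\alpha)$ such that $\int_{B_{2\rho}}V_n\le M'$ for large $n$. Choose $r'>1$ with $r'(2|\alpha|+M'/2\pi)<2$. Green's representation and Jensen's inequality give
\[
\int_{B_\rho}V_n^{r'}\le C\sup_{y}\int_{B_\rho}|x|^{2\alpha r'}|x-y|^{-r'M'/2\pi}\,dx<\infty .
\]
So $s_n=\int G_0V_n$ is bounded, a contradiction. This proves (1).

\medskip

\textbf{Step 4.} \emph{The sign of $\mu'$.}

By Step 1, the solutions $(\dot\mu,y)$ of $Ly=\dot\mu he^v$ are the multiples of $(\mu'(s),\p_sv_s)$. Hence $\mu'(s)=0$ if and only if $v_s$ is degenerate. In that case $v_s$ is minimal by Proposition~\ref{key}, and $\mu(s)=\max_\R\mu$ by Lemma~\ref{min}(2). So $\mu'$ has at most one zero. By Step 3, $\mu$ attains its maximum at some $s_*>0$, and (2) follows.

For $s<s_*$ we have $\tau_1>0$, by continuity from $s=0$. Hence $\tau_1=0<\tau_2$ at $s_*$. No eigenvalue vanishes for $s>s_*$, so $\tau_2$ stays positive. For such $s$ the solution $v_s$ is not minimal, because another solution with the same $\mu$ is smaller at $0$. So $\tau_1<0$ by Lemma~\ref{min}(3). This proves (3). \qed

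\subsection{Dihedral symmetry}
We prove Corollary~\ref{corD}. Map the part of $\Omega$ in the sector $0\le\arg z\le\pi/N$ into the first quadrant by $z'=z^{N/2}$, and reflect the image in both axes. This gives a smooth domain $\Omega'$.

By convexity and symmetry, $\arg\nu\in[0,\pi/N]$ on the arc of $\p\Omega$ in the sector. The map increases $\arg\nu$ by $(\frac N2-1)\arg z$, so the new normal has argument in $[0,\pi/2]$. Hence $\Omega'$ satisfies Definition~\ref{sym}(1).

By conformal invariance of the weak formulation, the $D_N$-invariant solutions on $\Omega$ correspond to the even solutions on $\Omega'$ with weight
\[
\frac4{N^2}|z'|^{2\alpha'},\qquad\alpha'=\frac{2(1+\alpha)}N-1\in(-1,0].
\]
All solutions on $\Omega'$ are even, and Theorem~\ref{thmA} applies. \qed

\subsection{The disk}
We prove Theorem~\ref{thmB}.

\medskip

\textbf{Step 1.} \emph{The listed functions are solutions.}

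Let $f_1,f_2$ be holomorphic, $A,B>0$, and $e^{-v/2}=A|f_1|^2+B|f_2|^2$. Liouville's formula gives $-\Delta v=8AB|f_1f_2'-f_1'f_2|^2e^v$. For \eqref{rad} take $f_1=1$ and $f_2=z^\beta$. For \eqref{nonrad} take
\[
f_1=\frac{\kappa-\omega z^k}{1-\omega z^k},\qquad f_2=z^\beta\,\frac{1-\kappa\omega z^k}{1-\omega z^k}.
\]
Since $k(1+\kappa)=\beta(1-\kappa)$, one finds $f_1f_2'-f_1'f_2=\beta\kappa z^\alpha$. In both cases $v$ is bounded, and it solves the equation with $\mu=2(\beta^2-c^2)$. For \eqref{nonrad}, the boundary condition reduces to
\begin{equation}\label{omega}
k(1+|\omega|^2)=c\,(1-|\omega|^2),
\end{equation}
which is our choice of $|\omega|$. The expansion of \eqref{nonrad} at $0$ contains a nonzero multiple of $\Re(\omega z^k)$. So its least angular period is $2\pi/k$.

\medskip

\textbf{Step 2.} \emph{The equation for $q$.}

Let $\Lambda$ be the Dirichlet-to-Neumann operator of the disk. Given $\varphi\in C^\infty(\p B_1)$, take $\xi=zf$, where $f$ is holomorphic and $\Re f=\varphi$ on the circle. On the circle $\xi\cdot\nu=\varphi$ and $m_\xi=2\Lambda\varphi+2\beta\varphi$. So \eqref{P1} becomes
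\[
\Lambda q+\beta q=\frac{q^2}4+\frac\mu2 .
\]
Let $v$ be a solution with $\mu>0$. The minimal solution is radial, so $\uq$ is a constant solution of this equation. Hence $\mu\le2\beta^2$, and $\uq=2(\beta-c)$ by minimality and Step 1. If $v\ne\uv_\mu$, then $b=q-\uq$ is positive and satisfies
\begin{equation}\label{BO}
\Lambda b=\Big(\frac b4-c\Big)b .
\end{equation}

\medskip

\textbf{Step 3.} \emph{The positive solutions of \eqref{BO}.}

These are known from \cite{AT}. We include a proof, based on their reduction to a Riccati equation. Let $F$ be holomorphic, with $2\Re F=b$ on the circle and $F(0)=2k$ for some real $k>0$. Put $P=4zF'-F^2$ and $Y=\Im P$. Then \eqref{BO} reads
\begin{equation}\label{ReP}
\Re P=|F|^2-4c\Re F\qquad\text{on }\p B_1 .
\end{equation}
Differentiate this along the circle, and then use \eqref{ReP} again. We obtain
\[
\p_\nu Y=\tfrac12\Im\big[(P+F^2)(\bar F-2c)\big]=\tfrac12(\Re F-2c)\,Y=\Big(\frac b4-c\Big)Y.
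\]
So the harmonic functions $Y$ and $\Re F>0$ satisfy the same Robin condition. Their quotient $w=Y/\Re F$ solves $\dv((\Re F)^2\nabla w)=0$ with $\p_\nu w=0$, and is therefore constant. As $Y(0)=0$, we get $Y\equiv0$ and $P\equiv-4k^2$.

It follows that $W=\frac{F-2k}{F+2k}$ satisfies $zW'=kW$. If $W\equiv0$, then \eqref{BO} gives $b\equiv4c$. Otherwise $k$ is an integer and $W=\omega z^k$ with $0<|\omega|<1$. In this case
\[
b=4k\,\frac{1-|\omega|^2}{|1-\omega z^k|^2},
\]
and \eqref{ReP} gives \eqref{omega}. In particular $k<c$.

By uniqueness in the Cauchy problem, $q$ determines $v$. Hence there is at most one radial solution besides $\uv_\mu$. Every other solution has least period $2\pi/k$ for an integer $k<c$, and it is determined by $k$ up to rotation. So the list in Step 1 is complete. The masses follow from $\lambda=\oint(\uq+b)$. \qed

\section{The energy of solutions}\label{s5}

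\subsection{Pairs of first kind}
Let $\varrho$ be the right-hand side of \eqref{MP}. Write $\langle f\rangle=\int_\Omega f\varrho$ and $[f]=f-\langle f\rangle$. We use the following result.

\begin{thm}[{\cite[Theorem 1.2 and Proposition 2.3]{BJL}}]\label{bjl}
Let $a<1$ and $0<\lambda\le8\pi(1-a)$. Then \eqref{MP} has at most one solution. At that solution $\tau_2>0$, and
\begin{equation}\label{nd}
\int_\Omega|\nabla\varphi|^2>\lambda\langle[\varphi]^2\rangle\qquad\text{for every nonzero }\varphi\in H^1_0(\Omega).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Here $\lambda_c=8\pi(1-a)$. For $0\ne\lambda<\lambda_c$, the functional
\[
\frac12\int|\nabla\psi|^2-\frac1\lambda\log\int he^{\lambda\psi}
\]
has a minimizer $\psi_\lambda$. This is the only solution of \eqref{MP}, by convexity if $\lambda<0$ and by Theorem~\ref{bjl} if $\lambda>0$. For $\lambda=0$ the problem is linear. Inequality \eqref{nd} is trivial for $\lambda\le0$. So the implicit function theorem shows that $\psi_\lambda$ is analytic in $\lambda\in(-\infty,\lambda_c)$. The resulting curve is open in $\cS$. It is also closed, because no solution has mass $\lambda_c$. Hence it equals $\Gamma$.

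\emph{Monotonicity of $E$.} Put $\eta=\p_\lambda\psi_\lambda$ and $y=\p_\lambda(\lambda\psi_\lambda)=\psi_\lambda+\lambda\eta$. Then $-\Delta\eta=\varrho[y]$. If $[y]$ vanished, we would get $\eta=0$ and $\psi_\lambda$ constant. So $[y]\ne0$ and $\eta\neq0$. We have
\[
\frac{dE}{d\lambda}=\int\nabla\psi_\lambda\cdot\nabla\eta=\langle[y]^2\rangle-\lambda\int|\nabla\eta|^2 .
\]
This is positive for $\lambda\le0$. It is also positive for $\lambda>0$, because by \eqref{nd}
\[
\Big(\int|\nabla\eta|^2\Big)^2=\langle[y][\eta]\rangle^2<\frac1\lambda\langle[y]^2\rangle\int|\nabla\eta|^2 .
\]

\emph{Asymptotics.} Comparing the minimizer with $0$ gives
\begin{equation}\label{cmp}
E\le\frac1\lambda\log\frac{\int he^{\lambda\psi_\lambda}}{\int h}.
\end{equation}
If $E$ stayed bounded as $\lambda\to\lambda_c$, the Moser--Trudinger inequality would yield a solution of $(MP_{\lambda_c})$ in the limit. So $E\to+\infty$. By \eqref{cmp}, $\mu=\lambda/\int he^{\lambda\psi_\lambda}\to0^+$.

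For $\lambda<0$ we have $|\mu|\ge|\lambda|/\int h$, so $\mu\to-\infty$ as $\lambda\to-\infty$. In this range $E$ is bounded. By the Poincar\'e inequality, the mean of $\psi_\lambda$ over the inner $\delta$-collar of $\p\Omega$ is at most $C\sqrt\delta$. Jensen's inequality on the collar gives $\int he^{\lambda\psi_\lambda}\ge C^{-1}\delta e^{C\lambda\sqrt\delta}$. By \eqref{cmp}, $\limsup_{\lambda\to-\infty}E\le C\sqrt\delta$ for every small $\delta$. Hence $E\to0$.

\emph{The turning point.} If $d\mu/d\lambda=0$, then $Ly=0$ with $y\ne0$. So $\mu>0$, and $\tau_1=0$ because $\tau_2>0$. By Lemma~\ref{min}(1), this happens at most once. By the asymptotics, $\mu$ attains a positive maximum. So $\mu$ increases before that point and decreases after it.
\end{proof}

\subsection{Long domains}
We prove Theorem~\ref{thmD}(1). For $0<\mu<\mu_*$, let $\uv_\mu<\bar v_\mu$ be the two solutions on $\Omega_\ell$. Denote their masses by $\underline\lambda<\bar\lambda$ and their Dirichlet integrals by $\underline D$ and $\bar D$. Recall that $E=D/(2\lambda^2)$.

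For small $k>0$ and $\mu=2k^2/\cosh^2k$, the minimal solution on the interval $(-1,1)$ is $w_k(t)=2\log(\cosh k/\cosh kt)$. Since $w_k(x_2)$ is a supersolution on $\Omega_\ell$, we have $\mu<\mu_*$ and $\uv_\mu\le w_k$.

Consider a local limit of translates of $\uv_\mu$, centered at points whose distance from the ends tends to infinity. It is a solution in the strip, and it lies below $w_k$. By the maximum principle it lies above all the one-dimensional iterates. Hence it equals $w_k$. Using $D=\int\mu ve^v$, we obtain as $\ell\to\infty$, locally uniformly in $k$,
\[
\frac{\underline\lambda}{2\ell}\to4k\tanh k,\qquad\frac{\underline D}{2\ell}\to8k(k-\tanh k).
\]
Therefore
\[
2\ell\,E(\uv_\mu)\to e(k):=\frac{k-\tanh k}{4k\tanh^2k}=\frac1{12}+\frac{k^2}{45}+O(k^4).
\]
Fix $0<k_0<k_1<k_2$ so small that $e$ is strictly increasing on $[k_0,k_2]$. Let $\mu_0<\mu_1<\mu_2$ be the corresponding values of $\mu$.

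The functional $I_\mu(v)=\frac12\int|\nabla v|^2-\mu\int e^v$ satisfies the Palais--Smale condition, and $\uv_\mu$ is a nondegenerate local minimum. The mountain pass theorem gives a second solution \cite{CR}, which is $\bar v_\mu$ by Theorem~\ref{thmA}. Fix a nonzero $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, and use the path $\uv_\mu+t\varphi$. For $\mu\in[\mu_0,\mu_1]$ we get
\[
0\le d(\mu):=I_\mu(\bar v_\mu)-I_\mu(\uv_\mu)\le\max_{t\ge0}\int\Big(\frac{t^2}2|\nabla\varphi|^2-\mu_0(e^{t\varphi}-1-t\varphi)\Big)\le C,
\]
with $C$ independent of $\ell$.

Since $\mu d'(\mu)=-(\bar\lambda-\underline\lambda)$, there is $\mu\in[\mu_0,\mu_1]$ with $\bar\lambda-\underline\lambda\le C$. For this $\mu$ we also have $\bar D-\underline D=2d+2(\bar\lambda-\underline\lambda)\le C$. Hence
\[
2\ell\,E(\bar v_\mu)\le2\ell\,\frac{\underline D+C}{2\underline\lambda^2}\le e(k_1)+o(1).
\]
The curve $\Gamma$ passes through $\uv_{\mu_1}$, $\uv_{\mu_2}$ and $\bar v_\mu$ in this order. For large $\ell$, the middle one has strictly larger energy than the other two. So $E$ is not injective. \qed

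\subsection{Several negative sources}
We prove Theorem~\ref{thmD}(2). In terms of $u=\lambda\psi$, the solutions are the critical points of $J_h(u)=\frac12\int|\nabla u|^2-\lambda\log\int he^u$. Fix $r\in(1,1/a)$.

Since $\lambda<8\pi$, the problem with $h\equiv1$ has a solution, and it satisfies \eqref{nd}. By the implicit function theorem there are $\delta,K>0$ such that, whenever $\|h-1\|_{L^r}<\delta$, the functional $J_h$ has a critical point with $J_h\ge-K$.

If all the $p_j$ tend to $\p\Omega$, then $h\to1$ pointwise. By the inequality between arithmetic and geometric means, $h\le C\sum_j|x-p_j|^{-2a}$. So $h$ is bounded in $L^{r'}$ for $r<r'<1/a$, and $h\to1$ in $L^r$. Thus $\|h-1\|_{L^r}<\delta$ whenever all the $p_j$ lie in a suitable open collar of $\p\Omega$.

In this collar fix distinct positions for the points with $\alpha_j\ge0$, and one more point $p$. Let $h_0$ be the weight obtained by placing all the negative sources at $p$. Then $h_0\ge C^{-1}|x-p|^{-2a}$ on a ball $B_\rho(p)\subset\Omega$. The functions
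\[
\varphi_t=\frac\lambda{2\pi}\log^+\frac\rho{\max\{|x-p|,t\}}
\]
satisfy
\[
J_{h_0}(\varphi_t)\le\frac\lambda{4\pi}\big(8\pi(1-a)-\lambda\big)\log\frac1t+C\to-\infty\qquad\text{as }t\to0 .
\]
Fix $t$ with $J_{h_0}(\varphi_t)<-K$. By Fatou's lemma, $J_h(\varphi_t)<-K$ still holds when the negative sources are at distinct points close to $p$. For this weight $J_h$ has a global minimizer, because $\lambda<\lambda_c$. Its level is below $-K$, so it is a second solution. \qed

\end{document}
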